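# The Minimum Delivery Time of Decentralized Caching in Radio Access Networks with Wireless Fronthaul

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a radio access network in which $K_T$ edge nodes (ENs) share a wireless fronthaul and serve $K_R$ user equipments (UEs), with random decentralized caching at all nodes. Tao, Gündüz, Xu and Pujol Roig determined its minimum normalized delivery time (NDT) within a factor of 12. We determine the NDT exactly, for all cache sizes and fronthaul capacities, when there are two ENs and any number of UEs, or two UEs and any number of ENs. We also determine it when $K_R\le K_T$ and the EN caches are below an explicit threshold. For all other networks we reduce the multiplicative gap to less than 2. The two-EN result rests on a new alignment scheme whose precoders are polynomials with prescribed vanishing orders along degenerate channels. The same scheme gives the optimal NDT of the two-antenna cache-aided broadcast channel under uncoded placement.

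## I. Introduction

Storing popular files at the edge of a wireless network moves traffic away from the busy hours. In a radio access network (RAN), caches also change how interference can be handled. UE caches permit coded multicasting, and EN caches permit cooperative transmission. A basic question is how much latency these two effects save together.

For a single shared link the answer is known. Maddah-Ali and Niesen introduced coded caching with centralized [2] and decentralized [3] placement, and their delivery schemes are optimal for distinct demands under uncoded placement [4], [5].

Less is known with several transmitters. With $L$ antennas and each bit cached at $t$ UEs, one-shot linear delivery serves $L+t$ UEs at a time [6], which is optimal within that class [7]. Interference alignment (IA) can do better [8], [9], but matching converses are known only in special cases. For the multi-antenna broadcast channel with single-antenna UEs, the bounds of [10] meet when there is one antenna or at least one antenna per UE. With transmitter caches only and no fronthaul, [11] obtains a gap of 2.

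In a fog RAN, the ENs can also fetch content from the cloud [12]. Tao, Gündüz, Xu and Pujol Roig [1], following [13], considered a shared wireless fronthaul with decentralized caches at all nodes. Their upper and lower bounds are within a factor of 12 [1, Theorems 3 and 4, Corollary 1]. To our knowledge this is the best previous guarantee for the model.

The purpose of this paper is to close that gap as far as we can. We find the exact NDT whenever $\min\{K_T,K_R\}=2$, and in a small-cache range for all $K_R\le K_T$. We prove a gap below 2 in general. The exact NDT of the remaining networks is left open.

Several ingredients come from earlier work:

- The converse combines the signal reconstruction argument of [12] with the acyclic bound of [4], [5]. Its counterpart without UE caches and fronthaul is [11, Theorem 2].
- The baseline scheme is that of [8], using the monomial precoders of [14] and real IA [15].
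- Our use of the fronthaul is related to soft transfer [12] and to the higher-order symbols of [16].
- The two-EN scheme was suggested by the duality between effective divisors and movable curves [17]. Lemma 3 is closely related to results on effective cones of moduli spaces of pointed rational curves [18], [19]. We prove what we need directly.

Section II describes the model. Section III presents the delivery ideas, the main results and numerical comparisons. Section IV concludes. The proofs are in the appendices.

**Notations:** $[K]=\{1,\dots,K\}$, $(x)^+=\max\{x,0\}$, and $A_{i\sim j}=(A_i,\dots,A_j)$. The $p$-th unit vector is $\mathbf e_p$. We abbreviate
$$K=K_R,\quad L=K_T,\quad r=r_W,\quad \alpha=1-\mu_R,\quad \beta=1-\mu_T .$$

## II. System Model

### A. Network Model

We use the half-duplex model of [1], with $K,L\ge2$. The library holds $N\ge K$ independent uniform files $W_n$ of $F$ bits each. UE $q$ requests $W_{d_q}$.

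A macro base station (MBS), which knows the library, transmits for $T_F$ channel uses with power $P^r$, where $r>0$. EN $p$ receives $Q_p=g_pS+N_p$. The ENs then transmit for $T_A$ channel uses with power $P$, and UE $q$ receives
$$Y_q=\sum_{p=1}^L h_{q,p}X_p+Z_q .$$
All noises are independent $\mathcal{CN}(0,1)$. The complex coefficients are drawn independently from distributions with densities and then stay fixed. The matrix $\mathbf H=(h_{q,p})$, with rows $\mathbf h_q$, is known everywhere.

EN $p$ encodes from its cache $U_p$ and its fronthaul output. UE $q$ decodes from its cache $V_q$ and $Y_q$. A scheme is feasible if, for almost all channels, the worst-case error probability vanishes as $F\to\infty$.

### B. Cache Placement

Each EN stores a random fraction $\mu_T$ of every file, and each UE a random fraction $\mu_R$, all independently. Let $W_{n,\Phi,\Psi}$ be the part of $W_n$ stored at exactly the UEs in $\Phi$ and the ENs in $\Psi$. As in [1], we condition on a typical placement, so subfile sizes equal their means up to $o(F)$. We assume $\alpha>0$, since otherwise nothing needs to be sent.

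For $B\subsetneq[K]$ and $\Psi\subseteq[L]$, form the coded message of [3],
$$W^\oplus_{B,\Psi}=\bigoplus_{q\notin B}W_{d_q,\,[K]\setminus(B\cup\{q\}),\,\Psi}.$$
It is known to the ENs in $\Psi$, wanted by the UEs outside $B$, and is interference for the UEs in $B$. We call it *uncached* if $\Psi=\emptyset$. Delivering all these messages satisfies all demands. Their sizes are $f_B\pi_\Psi F+o(F)$, where
$$f_B=\alpha^{|B|+1}\mu_R^{K-|B|-1},\qquad \pi_\Psi=\mu_T^{|\Psi|}\beta^{L-|\Psi|}.$$
Define
$$G_l=\sum_{k=l+1}^{K}\alpha^k,$$
so $G_l=0$ for $l\ge K$. The binomial theorem gives
$$\sum_{B\supseteq A}f_B=G_{|A|}\quad(A\subseteq[K]),\qquad \sum_{B\not\ni q}f_B=G_0-G_1=\alpha .$$

### C. Performance Metric

The fronthaul NDT $\tau_F$ and the access NDT $\tau_A$ are the limits of $T_F\log P/F$ and $T_A\log P/F$, taken first as $F\to\infty$ and then as $P\to\infty$. The minimum NDT $\tau^*$ is the infimum of $\tau_F+\tau_A$ over feasible schemes.

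## III. Cache-Aided RAN with Wireless Fronthaul

### A. Delivery Scheme

The scheme of [1] delivers each group of subfiles separately. We deliver the groups jointly, using two ideas. The first is that a fronthaul symbol which must be sent anyway can also cancel interference.

**Example 1.** Let $K=L=2$. Let $s_{q,p}$ be wanted only by UE $q$ and cached only at EN $p$. Let $s_0$ be uncached and wanted by both UEs. For a generic constant $w$, EN $p$ sends $ws_{1,p}/h_{2,p}+w^2s_{2,p}/h_{1,p}$. This aligns the interference at each UE in one dimension.

In place of $s_0$, the MBS broadcasts $s'=s_0-\sum_{q,p}s_{q,p}$. The ENs add $\mathbf H^{-1}(w^2,w)^Ts'$ to their signals. Apart from noise, UE 1 receives
$$w\frac{h_{1,1}}{h_{2,1}}s_{1,1}+w\frac{h_{1,2}}{h_{2,2}}s_{1,2}+w^2(s_0-s_{1,1}-s_{1,2}).$$
Its three desired symbols occupy three dimensions, with no interference and no extra fronthaul load. UE 2 is symmetric.

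The second idea concerns two ENs. They can zero-force a message at all UEs in $B$ only on the degenerate channels whose rows $\mathbf h_q$, $q\in B$, are parallel. We use precoders that are polynomials in the channel coefficients. Passing through the channel raises their vanishing order along this degenerate set at the UEs in $B$, and leaves it unchanged at the other UEs. Vanishing orders therefore separate interference from desired signals.

The cost of this scheme depends on how strongly a polynomial of given degree can vanish on all these sets at once. We show that products of $2\times2$ minors and channel coefficients are extremal. This is what makes the scheme meet the converse.

### B. Main Results

For $K=2$, put $\gamma=\alpha\beta^{L-1}(\alpha\mu_T-\beta)^+$.

**Theorem 1.** *The following pairs $(\tau_A,\;r\tau_F)$ are achievable.*

- *(a) For all $K$ and $L$: $(\alpha+G_1/L,\ \beta^LG_0)$.*
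- *(b) If $K\le L$ and $(1-\beta^L)G_1\le L\alpha\beta^L$: $(\alpha,\ \beta^LG_0)$.*
- *(c) If $K=2$: both $(\alpha+\gamma,\ \beta^LG_0)$ and $(\alpha,\ \beta^LG_0+\gamma)$.*
- *(d) If $L=2$ and $K\ge3$: $(\alpha+G_2/2,\ \beta^2G_0)$.*

Part (a) is the known baseline [1], [8], which we reprove for fixed channels. Parts (a)–(c) are proved in Appendix A, and part (d) in Appendices B and C.

The following lower bound is proved in Appendix D.

**Theorem 2.** *Every feasible scheme satisfies*
$$l\tau_A+r\tau_F\ge l\alpha+\beta^{L-l}G_l,\qquad 0\le l\le\min\{K,L\},\tag{1}$$
$$\tau_A\ge\alpha+G_L/L .\tag{2}$$

Comparing the two theorems gives our main result.

**Theorem 3.** *Let*
$$\tau_0=\alpha+\frac{G_L}{L}+\frac{\beta^LG_0}{r}.$$

1. *If $K_T=2$ and $K_R\ge3$, then for all $\mu_T,\mu_R,r_W$,*
$$\tau^*=\tau_0=(1-\mu_R)+\frac12\sum_{k=3}^{K_R}(1-\mu_R)^k+\frac{(1-\mu_T)^2}{r_W}\sum_{k=1}^{K_R}(1-\mu_R)^k .$$
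2. *If $K_R=2$, then $\tau^*=\tau_0+\gamma/\max\{1,r_W\}$ for all $K_T,\mu_T,\mu_R,r_W$.*
3. *If $K\le L$ and $(1-\beta^L)G_1\le L\alpha\beta^L$, then $\tau^*=\tau_0$. For $K\le L$, this condition holds whenever $\beta^L\ge1/2$.*

*Proof.* Inequality (2) and the case $l=0$ of (1) give $\tau^*\ge\tau_0$. Parts 1 and 3 then follow from Theorem 1(d) and (b). The last sentence follows from $G_1\le L\alpha$.

For $K=2$, the quantities $\tau_A-\alpha$ and $r\tau_F-\beta^LG_0$ are nonnegative. By (1) with $l=1$, their sum is at least $\gamma$. Hence $\tau^*\ge\tau_0+\gamma/\max\{1,r\}$, and Theorem 1(c) attains this value. ∎

Thus, with two ENs and at least three UEs, the fronthaul needs to carry no more than the uncached messages. The access link then performs as well as if the ENs cooperated fully.

**Corollary 1.** *For all parameters, with $m=\min\{K,L\}$,*
$$\tau_0\le\tau^*\le\tau_0+\frac1L\sum_{k=2}^m\alpha^k\le\Big(1+\frac{(m-1)\alpha}{L}\Big)\tau_0<2\tau_0 .$$
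*In particular, the additive gap is less than 1.*

*Proof.* The NDT of Theorem 1(a) exceeds $\tau_0$ by $(G_1-G_L)/L$. This is at most $(m-1)\alpha^2/L$, and $\tau_0\ge\alpha$. ∎

The method also applies when the placement can be chosen. The next result is proved in Appendix D.

**Corollary 2.** *Let $K_T=2$ and $\mu_T=1$, so that the network is a two-antenna broadcast channel. The minimum NDT over all uncoded UE placements, as a function of $\mu_R$, is the lower convex envelope of the points $(t/K,\tau_t)$, $t=0,\dots,K$, where*
$$\tau_t=1-\frac tK+\frac12\binom{K-2}{t+1}\Big/\binom Kt .$$

### C. Numerical Examples and Comparison

Consider the $2\times2$ network with $\mu_T=\mu_R=\frac12$, which is plotted in [1]. The bounds given there are
$$\frac12+\frac1{8r}\le\tau^*\le\frac12+\frac3{16r}+\frac1{16}\min\Big\{1,\frac2r\Big\}.$$
Theorem 3 gives $\tau^*=\frac12+\frac3{16r}$, so neither bound is tight for any $r$.

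The $3\times3$ example of [1], with $\mu_T=\mu_R=\frac13$, satisfies the condition in part 3 of Theorem 3. Its minimum NDT is $\frac23+\frac{304}{729r}$. The lower bound of [1] is $\frac23+\frac{192}{729r}$.

For the two-antenna broadcast channel with ten UEs, the NDTs compare as follows.

| $\mu_R$ | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|
| One-shot linear delivery [6] | 3.000 | 2.000 | 1.400 | 1.000 |
| Interference alignment [8] | 2.700 | 1.733 | 1.225 | 0.900 |
| Optimum (Corollary 2) | 2.300 | 1.422 | 0.992 | 0.733 |

## IV. Conclusions and Future Directions

We have determined the minimum NDT for two ENs, for two UEs, and for a range of small EN caches. For every other network we have determined it within a factor less than 2.

We have not found the exact NDT for general $K_T,K_R\ge3$, and we do not claim that Theorem 2 is tight there. Our scheme meets a concrete obstacle already for three ENs and six UEs. For unit-size messages with $|B|=4$, matching the converse would require the analogue of Lemma 2 to read $\sum_B\operatorname{ord}_B\varphi\le\deg\varphi$. The determinant that tests whether the six rows of $\mathbf H$ lie on a conic violates this. It has degree 12 and vanishes on all 15 sets where four rows are collinear. It would be interesting to know whether such polynomials lead to stronger converses.

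Our constructions use very many streams and exact channel knowledge, so finite-SNR versions also deserve study.

## Appendix A: Proof of Theorem 1(a)–(c)

### 1) Linear designs

Let $\mathbb F=\mathbb Q(\mathbf H,z,w)$ be the field of rational functions in the channel coefficients and two auxiliary variables. Spans and dimensions are over $\mathbb Q$.

A *design* consists of finitely many streams and a finite-dimensional space $\mathcal F\subset\mathbb F^L$. Stream $j$ has a label $(B_j,\Psi_j)$ and a precoder $\mathbf x_j\in\mathbb F^L$. Let $\mathcal I_q=\operatorname{span}\{\mathbf h_q\mathbf x_j:q\in B_j\}$. We require:

- **(D1)** For every $q$, the functions $\mathbf h_q\mathbf x_j$ with $q\notin B_j$ are linearly independent modulo $\mathcal I_q$.
- **(D2)** Every $\mathbf x_j$ is the sum of a vector in $\mathcal F$ and a vector supported on $\Psi_j$.

A sequence of designs with scale $M\to\infty$ has *cost* $(\iota,\rho)$ if it has $M(f_B\pi_\Psi+o(1))$ streams with label $(B,\Psi)$, and
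$$\dim\mathcal I_q\le M(\iota+o(1))\ \text{ for all }q,\qquad \dim\mathcal F\le M(\rho+o(1)).$$
In Appendix B we also use this definition with other nonnegative weights $f_B,\pi_\Psi$.

**Lemma 1.** *Designs of cost $(\iota,\rho)$ deliver messages of sizes $f_B\pi_\Psi F$ with $\tau_A$ and $r\tau_F$ at most $\alpha\sum_\Psi\pi_\Psi+\iota$ and $\rho$, respectively, up to an arbitrarily small excess.*

*Proof.* We use Kleinbock's theorem [20, Theorem 1.1], applied to ratios of the functions below. If $\phi_1,\dots,\phi_n\in\mathbb F$ are linearly independent and $n\ge2$, then at almost every complex point and for every $\epsilon>0$ there is $c>0$ such that
$$\Big|\sum_i u_i\phi_i\Big|\ge c\,\|u\|_\infty^{-(n-2)/2-\epsilon}\qquad\text{for all nonzero }u\in\mathbb Z^n.$$

Fix $z,w$ at randomly drawn complex values. Let $n=M(\alpha\sum_\Psi\pi_\Psi+\iota+o(1))$ bound the dimension of the span of the received functions at every UE. In each channel use, stream $j$ carries an integer $s_j\in[\Gamma]$, where $\Gamma=\lfloor P^{1/(n+4\epsilon)}\rfloor$. The ENs transmit a fixed small multiple of
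$$\frac{\sqrt P}{\Gamma}\sum_j\mathbf x_js_j .$$

At UE $q$, take the desired functions together with a basis of $\mathcal I_q$ in which the interfering functions have integer coordinates. By (D1) this set is independent. Two noiseless outputs with different desired symbols are therefore at distance at least a constant times $\sqrt P\,\Gamma^{-n/2-\epsilon}\ge\Gamma^\epsilon$.

A symbol error thus requires a noise event whose probability tends to zero with $P$, and these events are independent over time. A Gilbert–Varshamov code of rate $1-o(1)$ on each stream corrects the errors as $F\to\infty$. Hence $T_A=(1+o(1))F/(M\log\Gamma)$, which gives access NDT $(n+4\epsilon)/M$.

By (D2), write $\mathbf x_j=\mathbf x_j'+\mathbf x_j''$ with $\mathbf x_j'$ supported on $\Psi_j$ and $\mathbf x_j''\in\mathcal F$. Each EN computes its entry of $\sum\mathbf x_j's_j$ from its cache. In a suitable basis of $\mathcal F$, the vector $\sum\mathbf x_j''s_j$ has $\dim\mathcal F$ integer coordinates of size $O(\Gamma)$. The MBS broadcasts them at rate $r\log P-O(1)$. This gives $r\tau_F=\dim\mathcal F/M$. ∎

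### 2) Part (a)

Given numbers $\theta_B\ge0$, let $\mathcal M_B$ be the set of monomials
$$w^k\prod_{q\in B}\prod_{p\in[L]}h_{q,p}^{e_{q,p}},\qquad 0\le e_{q,p}<\kappa,\quad k\in\Lambda_B .$$
Here the sets $\Lambda_B$ of nonnegative integers are disjoint. Let $\mathcal M_B^+$ be the same set with $e_{q,p}\le\kappa$. Let $\kappa\to\infty$ with $M/\kappa^{KL}\to\infty$. We can choose $|\Lambda_B|$ so that both sets have $M(\theta_B+o(1))$ elements.

Each EN $p$ uses the precoders $\varphi\mathbf e_p$, $\varphi\in\mathcal M_B$, for messages of class $B$. At a UE in $B$, these arrive in $\mathcal M_B^+$. At a UE outside $B$, they arrive as distinct monomials. Different classes have different powers of $w$. Hence (D1) holds, and $\dim\mathcal I_q\le M(\sum_{B\ni q}\theta_B+o(1))$.

Split each message evenly among the ENs in $\Psi$, or among all ENs if $\Psi=\emptyset$. By symmetry, $\theta_B=f_B/L$. Let $\mathcal F$ be spanned by the precoders of the uncached streams. The cost is $(G_1/L,\ \beta^LG_0)$, which proves (a).

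### 3) Parts (b) and (c)

Let $K\le L$, and let $\mathbf H^+$ be a right inverse of $\mathbf H$ over $\mathbb F$. We now use the precoders above only for cached messages.

Give each uncached stream $j$ one *slot* $(j,q)$ for each $q\notin B_j$. A monomial of $\mathcal M_B^+$ that interferes at $q\in B$ may be placed in slot $(j,q)$ if
$$B\setminus\{q\}\subseteq B_j .\tag{3}$$
Each slot holds at most one monomial, and each monomial is placed at most once for each $q$. Let $\phi_{j,q}$ be the content of slot $(j,q)$, or a fresh power of $w$ if the slot is empty. Put $\phi_{j,q}=0$ for $q\in B_j$, and set
$$\mathbf x_j=\mathbf H^+(\phi_{j,1},\dots,\phi_{j,K})^T .$$
We may also add *dummy* vectors of this form, which provide slots but carry no data. Let $\mathcal F$ be the span of all these vectors.

Consider a cached stream of class $B$ with precoder $\mathbf x$. For each $q\in B$ such that $\mathbf h_q\mathbf x$ has been placed, say in slot $(j,q)$, subtract $\mathbf x_j$ from the precoder. This preserves (D2). The subtraction cancels the stream at UE $q$, and by (3) it has no effect at the other UEs in $B$.

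Thus $\mathcal I_q$ is spanned by unplaced monomials. The desired uncached streams arrive on distinct slot monomials. The desired cached streams arrive on their original monomials, plus combinations of slot monomials. These three families of monomials are disjoint, so (D1) holds.

For (b), we have $\theta_B=(1-\beta^L)f_B/L$. Fix $q$. Place the monomials of class $B\ni q$ first in slots with $B_j=B\setminus\{q\}$. Place any overflow in slots with $B_j=[K]\setminus\{q\}$, which accept every class.

The ratio $f_{B\setminus\{q\}}/f_B=\mu_R/\alpha$ does not depend on $B$. So, up to $o(M)$ terms, either nothing overflows or all slots with $B_j\ne[K]\setminus\{q\}$ are filled. In the latter case everything fits, because the total demand $(1-\beta^L)G_1/L$ is at most the total supply $\alpha\beta^L$. The $o(M)$ leftovers go to dummy vectors. The cost is $(0,\ \beta^LG_0)$, which proves (b).

For (c), let $K=2$. Cached messages with $B=\emptyset$ cause no interference. Those with $|B|=1$ and $|\Psi|\ge2$ can be zero-forced by two ENs. Give each of their streams a fresh power of $w$.

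Only the messages with $|B|=|\Psi|=1$ need alignment, so $\theta_{\{q\}}=\alpha^2\mu_T\beta^{L-1}$. Condition (3) always holds, and each UE has $M(\alpha\beta^L+o(1))$ slots. Hence $M(\gamma+o(1))$ monomials remain unplaced at each UE. Leaving them gives cost $(\gamma,\ \beta^LG_0)$. Alternatively, add $M(\gamma+o(1))$ dummy vectors with $B_j=\emptyset$, each of which has a slot at both UEs. This gives cost $(0,\ \beta^LG_0+\gamma)$ and proves (c). ∎

## Appendix B: Proof of Theorem 1(d)

We prove a statement for general weights.

**Proposition 1.** *Let $L=2$. Let $f_B\ge0$ depend only on $|B|$, and put $G_l=\sum_{B\supseteq[l]}f_B$ and $\alpha=G_0-G_1$. Let $\pi_\emptyset,\pi_1,\pi_2,\pi_{12}\ge0$ have sum $\pi$, and put $J=\pi_\emptyset G_0$. If*
$$\iota\ge\max\Big\{\frac{\pi G_2}2,\ \ \pi_1G_1,\ \ \pi_2G_1-\pi_\emptyset\alpha\Big\},\tag{4}$$
*then for every $\eta>0$ there are designs of cost $(\iota+\eta,\ J+\eta)$.*

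### 1) Deduction of part (d)

Since $G_1=\alpha^2+G_2$, we have
$$G_1^2=G_1G_2+\alpha G_2+\alpha^{K+2}\le G_2(2G_1+\alpha).$$
The last step uses $\alpha^2\le G_1$ and $\alpha^K\le G_2$, valid for $K\ge3$. Maximizing a quadratic in $\beta$ now gives
$$\mu_T\beta G_1-\frac{\alpha\beta^2}2\le\frac{G_1^2}{4G_1+2\alpha}\le\frac{G_2}2 .$$
We can therefore write $\mu_T\beta=\pi_1+\pi_2$ with $\pi_1,\pi_2\ge0$ and
$$\pi_1G_1\le \frac{G_2}4,\qquad \pi_2G_1\le \frac{G_2}4+\frac{\alpha\beta^2}2 .$$
Take $\pi_\emptyset=\beta^2/2$ and $\pi_{12}=\mu_T^2/2$. Then $\pi=1/2$, and (4) holds with $\iota=G_2/4$.

Apply Proposition 1 and Lemma 1 twice, the second time with the ENs exchanged. The two rounds deliver all messages. As $\eta\to0$, they give $\tau_A=\alpha+G_2/2$ and $r\tau_F=\beta^2G_0$. It remains to prove the proposition.

### 2) Degenerate channels

Change variables to $a_q=h_{q,1}$ and $b_q=h_{q,2}+zh_{q,1}$. For $\varphi\in\mathbb Q[a,b,z]$, let $\deg\varphi$ be its total degree in $(a,b)$, and let $\deg_z\varphi$ be its degree in $z$.

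A pair $\mathbf v=(v_1,v_2)$ will represent the precoder $\mathbf x=(v_1+zv_2,\ v_2)$. Then
$$\mathbf h_q\mathbf x=a_qv_1+b_qv_2 .$$

Let $I$ be the set of labels $i=(B,\Psi)$ with $\omega_i=f_B\pi_\Psi>0$. To each label we attach an irreducible variety $\Delta_i\subseteq\mathbb C^{2K+1}$ and a pair $\mathbf u_i$, as follows.

| $\Psi$ | $\Delta_i$ | $\mathbf u_i$ |
|---|---|---|
| $\{1\}$ | $a_q=0$ for $q\in B$ | $(1,0)$ |
| $\{2\}$ or $\emptyset$ | $b_q=za_q$ for $q\in B$ | $(-z,1)$ |
| $\{1,2\}$ | the rows $(a_q,b_q)$, $q\in B$, have rank at most 1 | $(-b_k,a_k)$ for a fixed $k\in B$, or $(1,0)$ if $B=\emptyset$ |

Let $\operatorname{ord}_i\varphi$ be the multiplicity of $\varphi$ at a general point of $\Delta_i$. This is a valuation, so it is additive on products. Put
$$\sigma_{q,i}=a_qu_{i,1}+b_qu_{i,2}.$$
From the table, $\sigma_{q,i}$ vanishes on $\Delta_i$ if $q\in B$, and $\operatorname{ord}_i\sigma_{q,i}=0$ if $q\notin B$.

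The key estimate is proved in Appendix C.

**Lemma 2.** *Under (4), every nonzero $\varphi\in\mathbb Q[a,b,z]$ satisfies*
$$\sum_{i\in I}\omega_i\operatorname{ord}_i\varphi\le\iota\deg\varphi+J\deg_z\varphi .$$

### 3) Polynomial spaces with prescribed growth

For $\lambda=(e,e',(m_i)_{i\in I})\in\mathbb Z^{2+|I|}$, define
$$\mathcal A_\lambda=\{0\}\cup\{\varphi:\ \deg\varphi\le e,\ \deg_z\varphi\le e',\ \operatorname{ord}_i\varphi\ge-m_i\text{ for all }i\},$$
$$\ell(\lambda)=(\iota+\eta)e+(J+\eta)e'+\sum_i\omega_im_i .$$
Let $\delta_0,\delta_z,\delta_i$ be the unit vectors of the coordinates $e,e',m_i$.

If $0\ne\varphi\in\mathcal A_\lambda$, then Lemma 2 gives
$$\ell(\lambda)\ge\eta(e+e')+\sum_i\omega_i(m_i+\operatorname{ord}_i\varphi).$$
Every term on the right is nonnegative, and $0\le\operatorname{ord}_i\varphi\le e+e'$. So all coordinates of $\lambda$ are $O(\ell(\lambda))$. Consequently, for every $\epsilon>0$, the sum
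$$\Xi=\sum_\lambda \exp(-\epsilon\ell(\lambda))\dim\mathcal A_\lambda$$
is finite and positive. Shifting the summation index gives, for every $\delta$,
$$\sum_\lambda \exp(-\epsilon\ell(\lambda))\dim\mathcal A_{\lambda+\delta}=\exp(\epsilon\ell(\delta))\,\Xi .\tag{5}$$

Form a finite list $\lambda_1,\lambda_2,\dots$ in which each $\lambda$ in a large box occurs $\lfloor c\exp(-\epsilon\ell(\lambda))\rfloor$ times. Set
$$\mathcal A[\delta]=\bigoplus_k w^k\mathcal A_{\lambda_k+\delta}.$$
By (5), we can take the box and then $c$ so large that
$$\dim\mathcal A[\delta]=c\,\Xi\,\big(\exp(\epsilon\ell(\delta))+O(\epsilon^2)\big)$$
for all $\delta\in\{-1,0,1\}^{2+|I|}$. Put $M=\epsilon c\,\Xi$, and let $\epsilon\to0$ with $M\to\infty$. For these $\delta$,
$$\dim\mathcal A[\delta]=\dim\mathcal A[0]+M(\ell(\delta)+o(1)).\tag{6}$$

Next we remove the common term $\dim\mathcal A[0]$. Choose $\dim\mathcal A[0]$ rational points in $(a,b,z,w)$-space, one at a time. Choose each so that vanishing at it imposes a new condition on every one of these finitely many spaces that has not yet been reduced to zero. This is possible because the rational points are Zariski dense.

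Let $\mathcal N$ be the ideal of polynomials vanishing at the chosen points. Then
$$\dim(\mathcal A[\delta]\cap\mathcal N)=(\dim\mathcal A[\delta]-\dim\mathcal A[0])^+ .\tag{7}$$
In particular, $\mathbb Q[a,b,z,w]=\mathcal A[0]\oplus\mathcal N$. Let $\Pi$ be the projection onto $\mathcal A[0]$ along $\mathcal N$.

### 4) Precoders and decoding

Let $\mathcal E_i$ be a complement of $\mathcal A[-\delta_0-\delta_z]$ in $\mathcal A[\delta_i-\delta_0-\delta_z]$. By (6), it has dimension $M(\omega_i+o(1))$. For each $\varphi$ in a basis of $\mathcal E_i$, create a stream with label $i$ and
$$\mathbf v=\varphi\mathbf u_i-\Pi(\varphi\mathbf u_i),$$
where $\Pi$ acts entrywise. Both entries of $\mathbf v$ lie in $\mathcal A[\delta_i]\cap\mathcal N$.

At UE $q$, this stream arrives as an element of $\mathcal N$ that is congruent to $\varphi\sigma_{q,i}$ modulo $\mathcal A[\delta_0]$. Since $\deg\sigma_{q,i}\le2$ and $\deg_z\sigma_{q,i}\le1$, we have $\varphi\sigma_{q,i}\in\mathcal A[\delta_0+\delta_i]$.

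If $q\in B$, then $\sigma_{q,i}$ vanishes on $\Delta_i$, so $\varphi\sigma_{q,i}\in\mathcal A[\delta_0]$. Hence $\mathcal I_q\subseteq\mathcal A[\delta_0]\cap\mathcal N$. By (6) and (7),
$$\dim\mathcal I_q\le M(\iota+\eta+o(1)).$$

To verify (D1), suppose that $\sum_i\varphi_i\sigma_{q,i}\in\mathcal A[\delta_0]$, where $\varphi_i\in\mathcal E_i$ and the sum is over the labels wanted by UE $q$. Fix one such $i$, and consider each coefficient of $w^k$. The sum and all its other terms satisfy the bound on $\operatorname{ord}_i$ that defines $\mathcal A[0]$. So $\varphi_i\sigma_{q,i}$ satisfies it too. Since $\operatorname{ord}_i\sigma_{q,i}=0$, so does $\varphi_i$. Thus $\varphi_i\in\mathcal A[-\delta_0-\delta_z]$, which forces $\varphi_i=0$.

### 5) Fronthaul load

Condition (D2) is automatic for $\Psi=\{1,2\}$. For $\Psi=\{1\}$, we have $v_2=0$, so the precoder is supported on EN 1.

For $\Psi=\{2\}$ or $\Psi=\emptyset$, the entry of the precoder at EN 1 is
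$$x_1=v_1+zv_2=\Pi(z\varphi)-z\Pi(\varphi).$$
It lies in $\mathcal J=\mathcal A[\delta_z]\cap\mathcal N$, which has dimension $M(J+\eta+o(1))$.

Let $\mathcal V$ be the span of the uncached precoders. We claim that $\mathbf x\mapsto x_1$ is injective on $\mathcal V$. Let $\delta^*$ be the sum of the $\delta_i$ over the uncached labels. For an element of $\mathcal V$, both $v_1$ and $v_2$ lie in $\mathcal A[\delta^*]\cap\mathcal N$. If $x_1=0$, then $zv_2=-v_1$, and so
$$v_2\in\mathcal A[\delta^*-\delta_z]\cap\mathcal N .$$
But $\ell(\delta^*-\delta_z)=J-(J+\eta)<0$. By (6) and (7), this space is zero for small $\epsilon$. The claim follows.

Extend $\mathcal V$ by vectors of the form $(x_1,0)$ to a space $\mathcal F$ on which $\mathbf x\mapsto x_1$ is a bijection onto $\mathcal J$. The uncached precoders lie in $\mathcal F$. Every precoder with $\Psi=\{2\}$ agrees in its first entry with an element of $\mathcal F$. Thus (D2) holds, with $\dim\mathcal F=M(J+\eta+o(1))$. This proves Proposition 1. ∎

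## Appendix C: Proof of Lemma 2

### 1) Symmetric polynomials

**Lemma 3.** *Let $\psi\ne0$ be a symmetric homogeneous polynomial of degree $n$ in $y_1,\dots,y_K$, with $K\ge2$, over a field of characteristic zero. Let $D_j$ be its total degree in $y_1,\dots,y_j$. Let $\nu_j$ be its vanishing order along $\{y_1=\dots=y_j\}$, with $D_0=\nu_0=\nu_1=0$. Put $\nu=\nu_K$ and $A=\nu/\binom K2$. Then, for $0\le j\le K$,*
$$D_j\ge\frac jKn+\frac{j(K-j)}2A,\tag{8}$$
$$\nu_j\le\binom j2A.\tag{9}$$

*Proof of (8).* By homogeneity, $\nu$ is also the vanishing order of $\psi$ at $\mathbf 1=(1,\dots,1)$. Write $E_j=D_j-jn/K$. The cases $j=0$ and $j=K$ are trivial. For the other cases we prove
$$\nu\le\frac{K(K-1)}{j(K-j)}E_j$$
by induction on $K$.

For $j=1$, the polynomial $(y_1\cdots y_K)^{D_1}\psi(1/y)$ has degree $KE_1$ and order $\nu$ at $\mathbf 1$. For $j=K-1$, the polynomial $\psi/(y_1\cdots y_K)^{n-D_{K-1}}$ has degree $KE_{K-1}$ and order $\nu$ at $\mathbf 1$. An order is at most the degree, which settles both cases.

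Now let $2\le j\le K-2$. Write
$$\psi=\sum_{k=k_0}^{k_1}\psi_k(y_1,\dots,y_{K-1})\,y_K^k,\qquad k_0=n-D_{K-1},\quad k_1=D_1 .$$
Then $k_1-k_0=E_1+E_{K-1}$. Expand $\psi/y_K^{k_0}$ in powers of $y_K-1$. The coefficient of $(y_K-1)^s$ has order at least $\nu-s$ at $\mathbf 1$. Each $\psi_k$ is a linear combination of these coefficients, so its order at $\mathbf 1$ is at least
$$\nu'=\nu-E_1-E_{K-1}.$$

Both $\psi_{k_1}$ and $\psi_{k_0}$ are nonzero, symmetric and homogeneous in $K-1$ variables. The first has degree $n-D_1$, and its degree in $j-1$ variables is at most $D_j-D_1$. The second has degree $D_{K-1}$, and its degree in $j$ variables is at most $D_j$. Therefore
$$E_{j-1}(\psi_{k_1})\le E_j-\frac{K-j}{K-1}E_1,\qquad E_j(\psi_{k_0})\le E_j-\frac j{K-1}E_{K-1}.$$
Applying the induction hypothesis to these two polynomials gives
$$\frac{j-1}{K-2}\nu'\le\frac{K-1}{K-j}E_j-E_1,\qquad \frac{K-1-j}{K-2}\nu'\le\frac{K-1}jE_j-E_{K-1}.$$
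Adding the two inequalities yields $\nu\le\frac{K(K-1)}{j(K-j)}E_j$.

*Proof of (9).* Let $3\le j\le K$. Regard
$$\psi(c+t_1,\dots,c+t_j,y_{j+1},\dots,y_K)$$
as a polynomial in $t$ over the field of rational functions in $c,y_{j+1},\dots,y_K$. Its lowest-degree homogeneous part $\chi(t)$ is symmetric and has degree $\nu_j$.

The displayed polynomial is annihilated by $\partial_c-\sum_k\partial_{t_k}$. Comparing terms of degree $\nu_j-1$ gives $\sum_k\partial_{t_k}\chi=0$. So $\chi$ is translation invariant, and its order at $\mathbf 1$ is $\nu_j$. Apply (8) to $\chi$, a polynomial in $j$ variables, for the degree in one variable. This gives $\deg_{t_j}\chi\ge2\nu_j/j$.

On the other hand, $\chi$ lies in the $\nu_{j-1}$-th power of the homogeneous ideal $(t_k-t_l:k,l<j)$. Hence $\deg_{t_j}\chi\le\nu_j-\nu_{j-1}$. Together these bounds give
$$\nu_{j-1}\Big/\binom{j-1}2\le\nu_j\Big/\binom j2 .$$
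Iterating up to $j=K$ proves (9). ∎

### 2) Reduction to the symmetric case

The following invertible substitutions preserve every $\Delta_i$ and both degrees:

- scaling one row $(a_q,b_q)$;
- scaling $(b,z)$;
- the shear $(b_q,z)\mapsto(b_q+ca_q,\ z+c)$, applied to all $q$ at once.

Consider the finite-dimensional space of polynomials whose degrees are at most those of $\varphi$ and whose orders are at least those of $\varphi$. It suffices to prove Lemma 2 for one nonzero member of this space.

The space is stable under the substitutions. It is therefore stable under taking homogeneous components for the scalings, and under the nilpotent derivation $\partial=\partial_z+\sum_qa_q\partial_{b_q}$. Replace $\varphi$ by the last nonzero $\partial^k\varphi$, and then by a homogeneous component. The result is still annihilated by $\partial$, which is $\partial/\partial z$ in the coordinates $(\mathbf H,z)$. So it is a polynomial in $\mathbf H$ alone.

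Next replace $\varphi$ by the product of its images under all permutations of the UEs. Both sides of the desired inequality are multiplied by $K!$, because $f_B$ depends only on $|B|$. We may thus assume
$$\varphi=\Big(\prod_qh_{q,1}\Big)^e\psi(y_1,\dots,y_K),\qquad y_q=\frac{h_{q,2}}{h_{q,1}}=\frac{b_q}{a_q}-z,$$
where $\psi$ is as in Lemma 3 and $e\ge D_1$.

### 3) Conclusion

We have $\deg\varphi=Ke$. Expanding $\psi$ around the line through $\mathbf 1$ gives $\deg_z\varphi=n-\nu$. Define
$$C_2=\frac{n-\nu}K,\qquad C_1=e-(K-1)A-C_2 .$$
Clearly $C_2\ge0$. Inequality (8) with $j=1$ gives $C_1\ge0$. For $|B|=j$, Lemma 3 yields
$$\begin{aligned}
\operatorname{ord}_{B,\{1,2\}}\varphi&=\nu_j\le\tbinom j2A,\\
\operatorname{ord}_{B,\{1\}}\varphi&=je-D_j\le\tbinom j2A+jC_1,\\
\operatorname{ord}_{B,\{2\}}\varphi=\operatorname{ord}_{B,\emptyset}\varphi&=n-D_{K-j}\le\tbinom j2A+jC_2 .
\end{aligned}$$

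Double counting gives $\sum_Bf_B\binom{|B|}2=\binom K2G_2$ and $\sum_Bf_B|B|=KG_1$. The third condition in (4) is equivalent to $(\pi_2+\pi_\emptyset)G_1\le\iota+J$. Therefore
$$\begin{aligned}
\sum_i\omega_i\operatorname{ord}_i\varphi
&\le\tbinom K2A\,\pi G_2+KC_1\,\pi_1G_1+KC_2\,(\pi_2+\pi_\emptyset)G_1\\
&\le\iota K\big((K-1)A+C_1+C_2\big)+JKC_2\\
&=\iota\deg\varphi+J\deg_z\varphi .
\end{aligned}$$
This proves Lemma 2. ∎

## Appendix D: Proofs of Theorem 2 and Corollary 2

### 1) Theorem 2

Let UE $q$ request $W_q$, and condition throughout on all unrequested files. Write $W=W_{1\sim K}$, and let $\mathbf Q$ collect all fronthaul outputs. Fix $0\le l\le\min\{K,L\}$ and put
$$\mathcal C=(W_{1\sim l},\,V_{1\sim l},\,U_{(l+1)\sim L}).$$
We write $\gtrsim$ for an inequality that holds up to $o(F)+O(T_A+T_F)$, where the $O$-constant does not depend on $P$.

The pair $(W,\mathbf Q)$ determines all EN signals. Hence, for $q\le l$,
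$$T_A\log P\gtrsim I(W,\mathbf Q;Y_q|V_q)=I(W_q;Y_q|V_q)+h(Y_q|W_q,V_q)-h(Z_q).$$
Apply Fano's inequality to the first term, condition the second further on $(\mathcal C,\mathbf Q)$, and sum over $q$. This gives
$$lT_A\log P\gtrsim\sum_{q\le l}H(W_q|V_q)+I(W;Y_{1\sim l}|\mathcal C,\mathbf Q).\tag{10}$$

Given $(\mathcal C,\mathbf Q)$, the signals of ENs $l+1,\dots,L$ are known. The upper-left $l\times l$ block of $\mathbf H$ is invertible almost surely. So each remaining UE output is a fixed linear combination of $Y_{1\sim l}$ and known signals, plus noise of bounded variance. Therefore
$$I(W;Y_{(l+1)\sim K}|Y_{1\sim l},\mathcal C,\mathbf Q)=O(T_A).\tag{11}$$
The power constraint of the MBS gives
$$rT_F\log P\gtrsim I(W;\mathbf Q|\mathcal C).\tag{12}$$

Apply the chain rule in the order $V_{l+1},W_{l+1},V_{l+2},W_{l+2},\dots$ and discard the terms belonging to the caches. Fano's inequality and the independence of the files then give
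$$\begin{aligned}
I(W;\mathbf Q,Y_{1\sim K}|\mathcal C)
&\ge\sum_{q>l}I(W_q;Y_q|\mathcal C,W_{1\sim(q-1)},V_{1\sim q})\\
&\gtrsim\sum_{q>l}H(W_q|V_{1\sim q},U_{(l+1)\sim L}).
\end{aligned}\tag{13}$$
Combining (10)–(13),
$$(lT_A+rT_F)\log P\gtrsim\sum_{q\le l}H(W_q|V_q)+\sum_{q>l}H(W_q|V_{1\sim q},U_{(l+1)\sim L}).\tag{14}$$
Under decentralized placement, the right side is $(l\alpha+\beta^{L-l}G_l)F+o(F)$. This proves (1).

If $l=L\le K$, no EN signal has to be known in (11). Then (10), (11) and (13) hold with $\mathbf Q$ omitted, so (14) holds without the term $rT_F$. This proves (2) for $L\le K$. For $L>K$, inequality (2) reads $\tau_A\ge\alpha$, which follows from (10) with $l=1$. ∎

### 2) Corollary 2

For achievability with $0\le t<K$, use the placement of [2]. Its coded messages have $f_B=1/\binom Kt$ for $|B|=K-t-1$, and $f_B=0$ otherwise. Thus $\alpha=1-t/K$ and $G_2=\binom{K-2}{t+1}/\binom Kt$. Proposition 1, with $\pi_{12}=1$ and the other weights zero, gives $\tau_t$. The case $t=K$ is trivial, and memory sharing gives the envelope.

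For the converse, (14) with $l=L=2$ and without $rT_F$ holds for every uncoded placement. As in [4], [5], average it over all demand vectors with distinct entries and all orderings of the UEs. A bit cached at exactly $t$ UEs is absent from $q$ randomly chosen caches with probability $\binom{K-q}t/\binom Kt$. Its average weight on the right side is therefore
$$2\Big(1-\frac tK\Big)+\sum_{q=3}^K\binom{K-q}t\Big/\binom Kt=2\tau_t .$$
The mean of $t$ over the library is at most $K\mu_R$, and $\tau_t$ is nonincreasing in $t$. Jensen's inequality for the lower convex envelope completes the proof. ∎
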